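\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Sharp form of the higher order trace formula]
{Spectral shift function of higher order:\\
sharp bound, range, and maximal class of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a self-adjoint operator affiliated with a semifinite von
Neumann algebra $(M,\tau)$, and let $V\in L^n(M,\tau)$ be self-adjoint
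and possibly unbounded. We prove the trace formula
\[
\tau\Bigl(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)
\Big|_{t=0}\Bigr)=\int_\R f^{(n)}(\lambda)\,\eta_n(\lambda)\,d\lambda
\]
with the optimal estimate $\|\eta_n\|_1\le\|V\|_n^n/n!$. The formula
holds for every bounded $f$ with bounded $n$-th derivative such that the
operator on the left is integrable. This identifies the maximal class of
admissible functions, which was known only for $n=1$. We also determine
which functions occur as $\eta_n$. For even $n$ they are exactly the
nonnegative integrable lower semicontinuous functions, and for odd
$n\ge3$ all real integrable functions occur.
\end{abstract}

\maketitle

\section{Introduction}

The spectral shift function $\eta_1$ of Lifshits \cite{Lifshits} and
Krein \cite{Krein} computes the trace of $f(H+V)-f(H)$ when $V$ is of
trace class. Koplienko \cite{Kop} found an analogue $\eta_2$ for
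Hilbert--Schmidt perturbations. He conjectured that the Taylor remainder
of any order $n$ has a similar representation when $V$ lies in the
Schatten class $S^n$. Potapov, Skripka and Sukochev \cite{PSS} proved
the conjecture. Their theorem applies to bounded $V$ in the $L^n$-space
of a semifinite von Neumann algebra and to $f$ in a Wiener class, and it
gives $\|\eta_n\|_1\le c_n\|V\|_n^n$ with an unspecified constant. Here
we find the best $c_n$, allow unbounded $V$, describe all possible
$\eta_n$, and extend the formula to its maximal class of functions.

We use the following notation. The von Neumann algebra $M$ acts on a
separable Hilbert space and carries a normal faithful semifinite trace
$\tau$. We write $L^p=L^p(M,\tau)$ and $\cL^p=L^p\cap M$. The letter $H$
always denotes a self-adjoint operator affiliated with $M$, and $V$ a
self-adjoint element of $L^n$, with positive and negative parts $V_\pm$.
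The Fourier transform is normalized by
$f(x)=\int\hat f(\xi)e^{i\xi x}\,d\xi$. Let $\cS$ be the Schwartz class.
Let $\cW_n$ be the class used in \cite{PSS}, consisting of $f\in C^n$
such that $f,\dots,f^{(n)}$ have integrable Fourier transforms. Let
$\Lambda_n$ consist of the functions $f$ whose distributional derivatives
$f,\dots,f^{(n)}$ are in $L^\infty(\R)$. Thus
$\cS\subset\cW_n\subset\Lambda_n$. Put
\[
\Delta_{n,f}(H,V)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}
\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}.
\]
The sum $H+tV$ for unbounded $V$ and the derivatives are defined in
Section~\ref{sec:moi}. In the setting of \cite{PSS} they have their usual
meaning.

\begin{theorem}\label{thm:A}
Let $n\ge1$ and $V\in L^n$. There is a unique
$\eta_n=\eta_{n,H,V}\in L^1(\R)$ such that, for all $f\in\cW_n$, we have
$\Delta_{n,f}(H,V)\in L^1$ and
\begin{equation}\label{eq:trace}
\tau\bigl(\Delta_{n,f}(H,V)\bigr)
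=\int_\R f^{(n)}(\lambda)\,\eta_n(\lambda)\,d\lambda .
\end{equation}
It satisfies
\begin{equation}\label{eq:sharp}
\|\eta_n\|_1\le\frac1{n!}\,\|V\|_n^n .
\end{equation}
If $n\ge2$, there are lower semicontinuous functions
$u_\pm:\R\to[0,\infty]$ with
\begin{equation}\label{eq:structure}
\eta_n=u_++(-1)^nu_-\quad\text{a.e.},\qquad
\int_\R u_\pm\,d\lambda=\frac{\tau(V_\pm^n)}{n!}.
\end{equation}
\end{theorem}

Equality holds in \eqref{eq:sharp} whenever $n$ is even or $V\ge0$, so
the constant is optimal. The description \eqref{eq:structure} is
complete.

\begin{theorem}\label{thm:B}
Let $n\ge2$, and let $u_\pm:\R\to[0,\infty]$ be integrable and lower
semicontinuous. Then \eqref{eq:structure} holds for some diagonal
operators $H$ and $V\in S^n$ on $\ell^2$. Consequently, up to equality
almost everywhere, the spectral shift functions of order $n$ are
\begin{enumerate}
\item the nonnegative integrable lower semicontinuous functions, if $n$
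is even;
\item all real integrable functions, if $n$ is odd.
\end{enumerate}
\end{theorem}

Every integrable function has an integrable lower semicontinuous
majorant. So Theorem~\ref{thm:B} shows that the right side of
\eqref{eq:trace} converges for all pairs $(H,V)$ only if $f^{(n)}$ is
essentially bounded. No further smoothness is needed.

\begin{theorem}\label{thm:C}
Let $n\ge1$, $V\in L^n$ and $f\in\Lambda_n$. Then $\Delta_{n,f}(H,V)$ is
a well defined element of $L^1+M$. If it belongs to $L^1$, then
\eqref{eq:trace} holds.

For $n\ge2$ there are $\tau$-finite projections $P_j\to1$ strongly,
depending only on $H$ and $n$, such that for all $V\in L^n$ and all
$f\in\Lambda_n$,
\begin{equation}\label{eq:reg}
\lim_{j\to\infty}\tau\bigl(P_j\Delta_{n,f}(H,V)\bigr)
=\int_\R f^{(n)}\eta_n\,d\lambda .
\end{equation}
\end{theorem}

In particular, if $\tau(1)<\infty$, then \eqref{eq:trace} holds for every
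$f\in\Lambda_n$. Unbounded $f$ are treated in Remark~\ref{rem:unbdd}.

\begin{corollary}\label{cor:D}
Let $M=B(\ell^2)$ and $f\in\Lambda_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $H$ and $V\in S^n$, the operator $\Delta_{n,f}(H,V)$
is in $S^1$ and \eqref{eq:trace} holds.
\item[(ii)] For all $H$ and $V\in S^n$, the operator $\Delta_{n,f}(H,V)$
is in $S^1$.
\item[(iii)] There is $C$ such that
$\|\Delta_{n,f}(H,V)\|_1\le C\|V\|_n^n$ for all Hermitian matrices $H,V$
of all sizes.
\end{enumerate}
\end{corollary}

For $M=B(\ell^2)$, Pradhan and Skripka \cite{PrSk} deduced from
Hein\"avaara's tracial joint spectral measures \cite{Hei} that $\eta_n$
has constant sign if $n$ is even or $V$ is semidefinite. Since
$\int\eta_n=\tau(V^n)/n!$, their theorem yields \eqref{eq:sharp} in
those cases. Unbounded perturbations were treated in \cite{PSZ} for
$n=1$. For $n\ge2$, Chattopadhyay, Coine, Giri and Pradhan \cite{CCGP}
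treated $\tau$-measurable $H$ and $V\in L^n\cap L^{n^2}$. Gesztesy,
Pushnitski and Simon \cite{GPS} showed that every nonnegative Riemann
integrable function of compact support is an $\eta_2$.
Theorem~\ref{thm:B} contains this, and shows that it fails for Lebesgue
integrable functions: the indicator of a nowhere dense compact set of
positive measure is not a spectral shift function of any even order.

For $n=1$, Corollary~\ref{cor:D} is Peller's theorem \cite{Pe16} that
Krein's formula holds for all pairs exactly when $f$ is operator
Lipschitz. For $n\ge2$, sufficient conditions on $f$ were given in
\cite{Pe05,AP,CLSS,CCGP}, and \cite{CCGP} lists the determination of the
optimal class as open. Theorem~\ref{thm:C} concerns a single pair, and in
this form it appears to be new even for $n=1$. Its integrability
hypothesis is not automatic \cite{Far,PSST}. As in Peller's theorem, the
class in Corollary~\ref{cor:D} is described by a matrix inequality; we do
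not describe it by a scalar smoothness condition.

The proof of Theorem~\ref{thm:A} starts from a positive measure in the
plane which is a variant of Hein\"avaara's. That measure was extended to
finite von Neumann algebras by P\u aunescu, R\u adulescu and Thom
\cite{PRT}, and the variant we need is essentially that of
\cite{DLV,DLH}. We include a short direct construction. The additional
ingredient is a transport identity (Lemma~\ref{lem:transport}), which
gives absolute continuity and semicontinuity together. The multiple
operator integral estimates of \cite{PSS} are used only for
Theorem~\ref{thm:C} and its corollary.

Section~\ref{sec:main} reduces Theorems~\ref{thm:A} and~\ref{thm:C} to
three statements, which are proved in
Sections~\ref{sec:measure}--\ref{sec:invariance}. Section~\ref{sec:moi}
collects the operator integral formulas. Section~\ref{sec:model} treats
two model cases and contains the proof of Theorem~\ref{thm:B}.

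\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:main}

Put $\omega_V(v)=\tau((V-v)_+)$ for $v>0$ and $\omega_V(v)=\tau((V-v)_-)$
for $v<0$. For $n\ge2$, the spectral theorem gives
\begin{equation}\label{eq:omega}
\int_0^\infty v^{n-2}\,\omega_V(\pm v)\,dv=\frac{\tau(V_\pm^n)}{n(n-1)}.
\end{equation}
Let $\Omega=\R\times(\R\setminus\{0\})$, with coordinates $(\lambda,v)$.

\begin{theorem}\label{thm:measure}
Let $n\ge2$ and $V\in L^n$. There is a finite positive measure $\mu$ on
$\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] $\tau(\Delta_{n,f}(H,V))=\int f^{(n)}(\lambda)(\sgn v)^n\,d\mu$
for all $f\in\cS$.
\item[(b)] The $v$-marginal of $\mu$ is at most
$\frac1{(n-2)!}|v|^{n-2}\omega_V(v)\,dv$.
\item[(c)] For $\chi\in C_c^\infty(\R\setminus\{0\})$ and
$g\in C_c^\infty(\R)$,
\[
\Bigl|\int g'(\lambda)\chi(v)\,d\mu\Bigr|
\le C_{n,\chi}\,\|g\|_\infty\|V\|_n^n,
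\]
where $C_{n,\chi}$ depends only on $n$ and $\chi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:proj}
Let $n\ge2$. There are $\tau$-finite projections $P_j\to1$ strongly,
depending only on $H$ and $n$, with the following property. For every
$V\in L^n$ there are numbers $\eps_j\to0$ such that
\[
\bigl|\tau\bigl((1-P_j)\Delta_{n,f}(H,V)\bigr)\bigr|
\le\eps_j\|f^{(n)}\|_\infty,\qquad f\in\cS .
\]
\end{theorem}

The third statement is an invariance principle. For smooth $\varphi$ it
is classical; see \cite{BY}.

\begin{theorem}\label{thm:inv}
Let $\varphi:\R\to\R$ be Lipschitz with $\frac12\le\varphi'\le\frac32$
a.e. Suppose that $V,\tilde V\in L^1$ are self-adjoint and
$\varphi(H+V)=\varphi(H)+\tilde V$. Then
\[
\eta_{1,\varphi(H),\tilde V}(\varphi(\lambda))=\eta_{1,H,V}(\lambda)
\quad\text{for a.e. }\lambda .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:fourier} below, it is enough to consider $f\in\cS$.
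Uniqueness and the identity $\int\eta_n=\tau(V^n)/n!$ are then automatic.

Let $n=1$. For $V\in\cL^1$ the existence of $\eta_1\in L^1(\R)$ is known
\cite{Krein,CP,ADS}, and \eqref{eq:BS} below gives
$\|\eta_1\|_1\le\|V\|_1$. For general $V$, put $V_j=V1_{[-j,j]}(V)$.
Since $\eta_{1,H,V_j}-\eta_{1,H,V_l}=\eta_{1,H+V_l,V_j-V_l}$, the
functions $\eta_{1,H,V_j}$ form a Cauchy sequence in $L^1(\R)$. By
Lemma~\ref{lem:fourier}, its limit has the required properties.

Let $n\ge2$ and take $\mu$ from Theorem~\ref{thm:measure}. Let
$\nu_\pm$ be the projection to the $\lambda$-axis of the restriction of
$\mu$ to $\{\pm v>0\}$. Choose nonnegative
$\chi_l\in C_c^\infty(0,\infty)$ with $\sum_l\chi_l=1$ on $(0,\infty)$.
By (c), the distributional derivative of the projection of
$\chi_l(v)\mu$ is a finite measure. Hence this projection has a
nonnegative density of bounded variation. At each point we define the
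density to be the smaller of its two one-sided limits, which makes it
lower semicontinuous. Summing over $l$, we see that $\nu_+$ has a
nonnegative lower semicontinuous density $u_+$. In the same way $\nu_-$
has such a density $u_-$.

By (a), $\eta_n=u_++(-1)^nu_-$ satisfies \eqref{eq:trace}. By (b) and
\eqref{eq:omega}, the numbers
\[
d_\pm=\frac{\tau(V_\pm^n)}{n!}-\int u_\pm\,d\lambda
\]
are nonnegative, which proves \eqref{eq:sharp}. From
$\int\eta_n=\tau(V^n)/n!$ we get $d_++(-1)^nd_-=0$. For even $n$ both
numbers vanish. For odd $n$ they are equal, and we add to $u_+$ and
$u_-$ the same nonnegative continuous function of integral $d_+$. This
gives \eqref{eq:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is part of Lemma~\ref{lem:weak}. Let $n\ge2$. For
$f\in\cS$, Theorems~\ref{thm:A} and~\ref{thm:proj} give
\begin{equation}\label{eq:approx}
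\Bigl|\tau\bigl(P_j\Delta_{n,f}(H,V)\bigr)-\int f^{(n)}\eta_n\,d\lambda
\Bigr|\le\eps_j\|f^{(n)}\|_\infty .
\end{equation}
Given $f\in\Lambda_n$, apply this to the functions $f_l$ of
Lemma~\ref{lem:weak} and let $l\to\infty$ with $j$ fixed. We find that
the left side of \eqref{eq:approx} is at most
$\eps_j\sup_l\|f_l^{(n)}\|_\infty$. This proves \eqref{eq:reg}. If
$\Delta_{n,f}(H,V)\in L^1$, then the limit in \eqref{eq:reg} is its
trace.

Let $n=1$ and suppose that $T=f(H+V)-f(H)\in L^1$. Passing to real and
imaginary parts and scaling, we may assume that $f$ is real and
$\|f'\|_\infty\le\frac12$. Theorem~\ref{thm:inv} applies to
$\varphi(x)=x+f(x)$ and $\tilde V=V+T$. Changing variables, we obtain
\[
\tau(V)+\tau(T)=\int\eta_{1,\varphi(H),\tilde V}(y)\,dy
=\int\eta_{1,H,V}\,(1+f')\,d\lambda
=\tau(V)+\int f'\eta_{1,H,V}\,d\lambda .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:unbdd}
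If $V$ is bounded, only $f^{(n)}$ needs to be bounded. For $n=1$, the
proof above applies unchanged to any Lipschitz $f$ such that
$f(H+V)-f(H)$ extends from the domain of $H$ to an element of $\cL^1$.
For $n\ge2$ the individual Taylor terms may be undefined. In that case
take $f_l\in\cS$ with $f_l^{(n)}\to f^{(n)}$ weak$^*$ in $L^\infty(\R)$.
By \eqref{eq:rem} and Theorem~\ref{thm:PSS}, the operators
$\Delta_{n,f_l}(H,V)$ are bounded in the reflexive space $L^{(n+1)/n}$.
By \eqref{eq:approx}, any weak limit point satisfies \eqref{eq:reg}, and
it satisfies \eqref{eq:trace} if it is integrable.
\end{remark}

\section{Multilinear transformations $T_f$}\label{sec:moi}

Convergence of self-adjoint operators will mean strong resolvent
convergence. We use two standard facts, valid for $1\le p<\infty$. First,
on bounded subsets of $M$, convergence in $\|\cdot\|_p$ implies strong
convergence. Second, if $B_j\to B$ and $B_j^*\to B^*$ strongly in $M$ and
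$X\in L^p$, then $B_jX\to BX$ and $XB_j\to XB$ in $L^p$.

\subsection*{Unbounded perturbations}
Let $A$ be self-adjoint and affiliated with $M$. For $Y=Y^*\in M$ we have
Duhamel's formula
\begin{equation}\label{eq:duhamel}
e^{is(A+Y)}-e^{isA}=i\int_0^se^{iuA}Ye^{i(s-u)(A+Y)}\,du,
\end{equation}
and $A$ and $A+Y$ may be interchanged in the integrand. If
$Y=Y^*\in L^p$, choose self-adjoint $Y_j\in\cL^p$ with $Y_j\to Y$ in
$L^p$. By \eqref{eq:duhamel},
\[
\|e^{is(A+Y_j)}-e^{is(A+Y_l)}\|_p\le|s|\,\|Y_j-Y_l\|_p .
\]
So $e^{is(A+Y_j)}$ converges strongly to a unitary group $U(s)$ in $M$,
independent of the choice of $Y_j$. This group is strongly continuous
because $\|U(s)-e^{isA}\|_p\le|s|\|Y\|_p$. We denote its generator by
$A+Y$. It extends the algebraic sum, so it is the usual sum if $Y$ is
bounded or $A$ is $\tau$-measurable. Passing to the limit shows that
\eqref{eq:duhamel} and the resolvent identity remain true, and that
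successive perturbations from $L^p$ or $M$ may be regrouped and
reordered.

\subsection*{Operator integrals}
Let $A_0,\dots,A_k$ be self-adjoint operators affiliated with $M$. Let
$X_i\in L^{p_i}$, where $1/p=\sum_i1/p_i\le1$. Following
\cite{Pe06,ACDS}, put $T_f^{A_0}=f(A_0)$ and
\begin{multline}\label{eq:moi}
T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)\\
=\int_\R\widehat{f^{(k)}}(\xi)\int_{\Sigma_k}
e^{i\xi s_0A_0}X_1e^{i\xi s_1A_1}\cdots X_ke^{i\xi s_kA_k}\,d\sigma\,d\xi .
\end{multline}
Here $\Sigma_k=\{s_i\ge0,\ s_0+\dots+s_k=1\}$ carries Lebesgue measure of
total mass $1/k!$. This is the multiple operator integral with symbol
$f^{[k]}$. By H\"older's inequality it belongs to $L^p$ if
$\widehat{f^{(k)}}$ is integrable. When all $p_i$ are finite, dominated
convergence shows that it is jointly continuous in the $A_i$ and $X_i$.

If $B=A+Y$, then \eqref{eq:duhamel} gives the perturbation formula
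\begin{multline}\label{eq:pert}
T_f^{\dots,B,\dots}(\dots,X_i,X_{i+1},\dots)
-T_f^{\dots,A,\dots}(\dots,X_i,X_{i+1},\dots)\\
=T_f^{\dots,A,B,\dots}(\dots,X_i,Y,X_{i+1},\dots),
\end{multline}
provided the right side is defined. The order of $A$ and $B$ on the right
may be reversed.

Derivatives of functions with values in $L^1+M$ are understood weakly,
that is, after pairing with each $W\in\cL^1$. Let $V\in L^n$,
$f\in\cW_n$ and $K=H+V$. By \eqref{eq:pert} and continuity,
\begin{equation}\label{eq:der}
\frac{d^k}{dt^k}f(H+tV)=k!\,T_f^{H+tV,\dots,H+tV}(V,\dots,V),
\qquad k\le n .
\end{equation}
Induction on $n$ and \eqref{eq:pert} then give
\begin{equation}\label{eq:rem}
\Delta_{n,f}(H,V)=T_f^{H,K,H,\dots,H}(\underbrace{V,\dots,V}_{n}),
\end{equation}
where the superscript is $H,K$ if $n=1$. For $n\ge2$ we also have
\begin{equation}\label{eq:rem2}
\Delta_{n,f}(H,V)=T_f^{H,K,H,\dots,H}(\underbrace{V,\dots,V}_{n-1})
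-T_f^{H,\dots,H}(\underbrace{V,\dots,V}_{n-1}).
\end{equation}
Finally, for $Y=Y^*\in\cL^1$ and $f\in\cS$, cyclicity of the trace gives
$\tau(T_f^{A,A}(Y))=\tau(Yf'(A))$. This yields the Birman--Solomyak
formula \cite{BS}
\begin{equation}\label{eq:BS}
\tau\bigl(f(A+Y)-f(A)\bigr)=\int_0^1\tau\bigl(Yf'(A+sY)\bigr)\,ds .
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $V\in L^n$ and $f\in\cW_n$.
\begin{enumerate}
\item $\Delta_{n,f}(H,V)\in L^1$. If $H_j\to H$, $H_j+V_j\to H+V$ and
$\|V_j-V\|_n\to0$, then $\Delta_{n,f}(H_j,V_j)\to\Delta_{n,f}(H,V)$ in
$L^1$.
\item Suppose that $\eta_n\in L^1(\R)$ satisfies \eqref{eq:trace} for all
functions in $\cS$. Then it is unique, $\int\eta_n=\tau(V^n)/n!$, and
\eqref{eq:trace} holds on $\cW_n$. If $n=1$, then \eqref{eq:trace} also
holds for every $\phi$ with $\phi'\in C_c^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
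Part (1) follows from \eqref{eq:rem}. By \eqref{eq:moi} and
\eqref{eq:rem},
\[
\tau\bigl(\Delta_{n,f}(H,V)\bigr)=\int\widehat{f^{(n)}}(\xi)\gamma(\xi)\,d\xi,
\]
where $\gamma$ is bounded, continuous, independent of $f$, and
$\gamma(0)=\tau(V^n)/n!$. The hypothesis of (2) forces
$\gamma(\xi)=\int e^{i\xi\lambda}\eta_n(\lambda)\,d\lambda$ for
$\xi\ne0$, hence for all $\xi$. This proves all claims but the last.

For the last one, apply \eqref{eq:rem} to
$f_j=\phi-\phi(\cdot-j)\in C_c^\infty$. As $j\to\infty$, the left side
tends strongly to $\phi(K)-\phi(H)$. By the Riemann--Lebesgue lemma, the
right side tends to $T_\phi^{H,K}(V)$ in $L^1$. So \eqref{eq:rem} holds
for $\phi$, and the preceding computation applies.
\end{proof}

We shall use the following estimates.

\begin{theorem}[\cite{PSS}]\label{thm:PSS}
Let $f\in\cS$. If $1<p,p_1,\dots,p_k<\infty$ and $1/p=\sum_i1/p_i$, then
\begin{equation}\label{eq:E1}
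\|T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)\|_p
\le c\,\|f^{(k)}\|_\infty\prod_i\|X_i\|_{p_i}.
\end{equation}
If $k\ge2$ and $A_k=A_0$, then
\begin{equation}\label{eq:E2}
\bigl|\tau\bigl(T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)\bigr)\bigr|
\le c\,\|f^{(k)}\|_\infty\prod_i\|X_i\|_k .
\end{equation}
The constants depend only on $k$ and the exponents.
\end{theorem}

For equal $A_i$ these are \cite[Theorem 5.3 and Remark 5.4]{PSS} and the
trace estimate at the end of Section~5 of that paper. The general case
follows by passing to the block diagonal operator $\bigoplus_iA_i$ and
the elements $X_i\otimes e_{i-1,i}$, with indices taken modulo $k$ for
\eqref{eq:E2}. See also \cite[Section 2]{CCGP}.

\begin{lemma}\label{lem:weak}
Let $V\in L^n$ and $f\in\Lambda_n$. Then $t\mapsto f(H+tV)$ is $n-1$
times weakly differentiable, so $\Delta_{n,f}(H,V)\in L^1+M$ is defined.
There are $f_l\in\cS$ such that $f_l^{(n)}\to f^{(n)}$ boundedly a.e.\
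and
\[
\tau\bigl(W\Delta_{n,f_l}(H,V)\bigr)\to\tau\bigl(W\Delta_{n,f}(H,V)\bigr),
\qquad W\in\cL^1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Mollify $f$ at scale $1/l$ and multiply by a smooth cutoff at scale $l$.
The resulting $f_l$ have uniformly bounded derivatives of order at most
$n$. Moreover, $f_l\to f$ pointwise and $f_l^{(n)}\to f^{(n)}$ a.e. The
functions $g_l(t)=\tau(Wf_l(H+tV))$ converge boundedly to
$g(t)=\tau(Wf(H+tV))$. This settles the case $n=1$.

Let $n\ge2$. By \eqref{eq:der} and \eqref{eq:E1},
\begin{equation}\label{eq:gk}
|g_l^{(k)}(t)|\le C_f\|W\|_{n/(n-k)}\|V\|_n^k,\qquad1\le k\le n-1 .
\end{equation}
We claim that the functions $g_l^{(n-1)}$ are equicontinuous. Let $V'$ be
a bounded truncation of $V$ with $\|V-V'\|_n<\delta$. In \eqref{eq:der}
with $k=n-1$, replace the arguments $V$ by $V'$ and keep the
superscripts. By \eqref{eq:E1}, this changes $g_l^{(n-1)}(t)$ by
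$O(\delta)$, uniformly in $l$ and $t$. The new function of $t$ is
Lipschitz, uniformly in $l$. Indeed, apply \eqref{eq:pert}, and then
\eqref{eq:E1} with exponent $2n$ for the $n-1$ arguments $V'$ and
exponent $n$ for the increment $(t-s)V$. These exponents are admissible
because $\frac{n-1}{2n}+\frac1n<1$. The claim follows.

By the Arzel\`a--Ascoli theorem, $g\in C^{n-1}$ and
$g_l^{(k)}\to g^{(k)}$ for $k\le n-1$. By \eqref{eq:gk}, the functional
$W\mapsto g^{(k)}(t)$ is given by an element of $L^{n/k}$.
\end{proof}

\section{Two model cases}\label{sec:model}

\subsection*{Commuting operators}
Let $n\ge2$ and $h,v\in\R$, $v\ne0$. Let $b_{h,v}(\lambda)$ equal
$|h+v-\lambda|^{n-1}/(n-1)!$ on the closed interval with endpoints $h$
and $h+v$, and zero elsewhere. This function is upper semicontinuous and
has integral $|v|^n/n!$. By Taylor's formula, the pair of numbers $(h,v)$
has spectral shift function $(\sgn v)^nb_{h,v}$.

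\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u\ge0$ be integrable and lower semicontinuous. We first find a
finite sum $s$ of functions $b_{h,v}$ with $v>0$ such that
\[
s\le u\ \text{ everywhere},\qquad\int s\ge\frac1{4n}\int u .
\]
Since $u$ is an increasing limit of nonnegative functions in $C_c$, there
are finitely many disjoint compact intervals $I$ and numbers $a_I>0$ with
$\sum a_I1_I\le u$ and $\sum a_I|I|\ge\frac12\int u$. Cut $I$ into equal
intervals $[h,h+v]$, with $v$ so small that
$\beta=v^{n-1}/(n-1)!\le a_I$. On each of them take
$\lfloor a_I/\beta\rfloor$ copies of $b_{h,v}$. As $b_{h,v}(h+v)=0$, the
sum of these functions is at most $a_I1_I$. Its integral is at least
$a_I|I|/(2n)$. This gives $s$.

The function $u-s$ is again nonnegative, integrable and lower
semicontinuous. Iterating, we write $u$ almost everywhere as a countable
sum of functions $b_{h,v}$ with $v>0$. By reflection, the same is
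possible with $v<0$. Expand $u_+$ in the first way and $u_-$ in the
second. Let $H$ and $V$ be diagonal with the resulting entries $h$ and
$v$, padded with zeros if necessary. Then $\Tr V_\pm^n=n!\int u_\pm$, and
summing the scalar trace formulas gives \eqref{eq:structure}.

Assertion (1) now follows from Theorem~\ref{thm:A}. For (2), write a real
integrable function as $\sum g_l$ with real $g_l\in C_c$ and
$\sum\|g_l\|_1<\infty$, and take $u_\pm=\sum(g_l)_\pm$.
\end{proof}

\subsection*{The case $\tau(1)<\infty$}
In this subsection $\tau(1)<\infty$ and $H,V$ are bounded. We do not
claim the next theorem as new. Measures of this kind, comparing $(H,V)$
with its pinching, were found in \cite{DLV} for matrices and in
\cite{DLH} for finite algebras. The idea of integrating the logarithm of
a determinant along a line comes from \cite{Hei}, and the operator
$A(H-z)^{-1}$ below is used in \cite{DLV,PRT}.

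\begin{theorem}\label{thm:rho}
There is a unique finite positive measure $\rho=\rho_{H,V}$ on $\R^2$
such that
\begin{equation}\label{eq:rho}
\tau\bigl(e^{i(\xi H+\zeta V)}-e^{i\xi H}-i\zeta Ve^{i\xi H}\bigr)
=-\zeta^2\int e^{i(\xi\lambda+\zeta v)}\,d\rho(\lambda,v),
\qquad\xi,\zeta\in\R .
\end{equation}
Its $v$-marginal is $\omega_V(v)\,dv$.
\end{theorem}

We need two facts about $X\in M$. The Fuglede--Kadison determinant
$\exp\tau(\log|X|)$ is multiplicative on invertible elements \cite{FK}.
By Brown's theorem \cite{Brown}, there is a positive measure $\beta_X$ of
mass $\tau(1)$ on the spectrum of $X$ such that
$\tau(X)=\int w\,d\beta_X(w)$ and
$\tau(\log|X-w_0|)=\int\log|w-w_0|\,d\beta_X(w)$ for all $w_0\in\C$.

\begin{lemma}\label{lem:pd}
For $A=A^*\in M$, put
\[
J_A(\xi)=\int_0^\infty\tau\bigl(2e^{i\xi H}-e^{i(\xi H+\zeta A)}
-e^{i(\xi H-\zeta A)}\bigr)\frac{d\zeta}{\zeta^2}.
\]
Then both functions $J_A(\xi)\pm\pi\tau(Ae^{i\xi H})$ are positive
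definite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pd}]
By \eqref{eq:duhamel}, the integrand is bounded in modulus by
$\min\{\tau(A^2),4\tau(1)\zeta^{-2}\}$. So $J_A$ is bounded and
continuous. It suffices to show that, after multiplication by
$e^{-\eps|\xi|}$ with $\eps>0$, both functions have nonnegative Fourier
transforms. Fix $z=\lambda+i\eps$. We substitute $\zeta=s|\xi|$, apply
Fubini's theorem, and use
\[
\int_\R e^{-\eps|\xi|}\,\frac{1-e^{i\xi(x-\lambda)}}{|\xi|}\,d\xi
=2\log\frac{|x-z|}{\eps},\qquad x\in\R .
\]
This gives
\begin{multline*}
\int e^{-i\xi\lambda-\eps|\xi|}J_A(\xi)\,d\xi\\
=2\int_0^\infty\tau\bigl(\log|H+sA-z|+\log|H-sA-z|-2\log|H-z|\bigr)
\frac{ds}{s^2}.
\end{multline*}
Put $X=A(H-z)^{-1}$. Since $H\pm sA-z=(1\pm sX)(H-z)$, the trace on the
right equals $\int\log|1-s^2w^2|\,d\beta_X(w)$. Now
\[
\int_0^\infty\log|1-s^2w^2|\,\frac{ds}{s^2}=\pi|\im w|,
\]
and the integral of the absolute value is $O(|w|)$. (Take real parts in
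$\int_0^\infty\log(1+c^2s^2)s^{-2}ds=\pi c$ for
$\operatorname{Re}c>0$, and extend by continuity.) Also,
\[
\int e^{-i\xi\lambda-\eps|\xi|}\tau(Ae^{i\xi H})\,d\xi
=2\im\tau(X)=2\int\im w\,d\beta_X(w).
\]
So the two Fourier integrals equal
$2\pi\int(|\im w|\pm\im w)\,d\beta_X(w)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Let $\Phi(\xi,\zeta)$ be the left side of \eqref{eq:rho} divided by
$-\zeta^2$. It extends continuously to $\R^2$, and
$\Phi(\xi,\cdot)\in L^2(\R)$. Fix $v\ne0$ and put $A=V-v$. The expression
$e^{-i\zeta v}\Phi(\xi,\zeta)+e^{i\zeta v}\Phi(\xi,-\zeta)$ equals the
integrand of $J_A(\xi)$ plus
\[
2\tau(Ve^{i\xi H})\frac{\sin\zeta v}{\zeta}
-2\tau(e^{i\xi H})\frac{1-\cos\zeta v}{\zeta^2}.
\]
Therefore
\[
r(\xi,v):=\lim_{R\to\infty}\frac1{2\pi}\int_{-R}^R
e^{-i\zeta v}\Phi(\xi,\zeta)\,d\zeta
=\frac1{2\pi}\Bigl(J_A(\xi)+\pi\sgn(v)\,\tau(Ae^{i\xi H})\Bigr).
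\]
By Lemma~\ref{lem:pd}, $r(\cdot,v)$ is positive definite. Since
$J_A(0)=\pi\tau(|A|)$, we have $|r(\xi,v)|\le r(0,v)=\omega_V(v)$. This
bound is integrable in $v$. By Plancherel's theorem and continuity,
\[
\Phi(\xi,\zeta)=\int r(\xi,v)e^{i\zeta v}\,dv .
\]
For each $v$ the integrand is positive definite in $(\xi,\zeta)$, so
$\Phi$ is positive definite. Bochner's theorem gives $\rho$, and setting
$\xi=0$ identifies its marginal.
\end{proof}

\section{Proof of Theorem \ref{thm:measure}}\label{sec:measure}

\subsection*{The transport identity}
Suppose that $\tau(1)<\infty$ and that $H,V$ are bounded. Put
$\rho_t=\rho_{H+tV,V}$. These measures are carried by $|v|\le\|V\|$, and
they depend weakly continuously on $t$ because their Fourier transforms
converge pointwise. Apply \eqref{eq:rho} to $H+tV$ with $\zeta=\xi s$,
and differentiate $k$ times at $s=0$. We get
\begin{equation}\label{eq:moment}
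\frac{d^k}{dt^k}\tau\bigl(e^{i\xi(H+tV)}\bigr)
=k(k-1)(i\xi)^k\int e^{i\xi\lambda}v^{k-2}\,d\rho_t,\qquad k\ge2 .
\end{equation}

\begin{lemma}\label{lem:transport}
Let $g\in\cS$, and let $\psi\in C^2(\R)$ satisfy $\psi(0)=\psi'(0)=0$.
Then
\[
\frac d{dt}\int g(\lambda)\,\psi''(v)\,d\rho_t
=\int g'(\lambda)\,(v\psi)''(v)\,d\rho_t .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
For $g(\lambda)=e^{i\xi\lambda}$ with $\xi\ne0$ and $\psi(v)=v^k$ with
$k\ge2$, compare \eqref{eq:moment} for $k$ and $k+1$. Integrate the
resulting identity in $t$, and then in $\xi$ against $\hat g$. This gives
the integrated form of the lemma for polynomials $\psi$ divisible by
$v^2$. These approximate any admissible $\psi$ in $C^2[-\|V\|,\|V\|]$.
Finally, the right side is continuous in $t$.
\end{proof}

\subsection*{Construction of $\mu$}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
\emph{Step 1: $\tau(1)<\infty$ and $H,V$ are bounded.} Put
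\[
\mu=\frac n{(n-2)!}\,|v|^{n-2}\int_0^1(1-t)^{n-1}\rho_t\,dt .
\]
Theorem~\ref{thm:rho} gives (b). Integrating \eqref{eq:moment} against
$\hat f$, we have
\[
\frac{d^n}{dt^n}\tau\bigl(f(H+tV)\bigr)
=n(n-1)\int f^{(n)}(\lambda)v^{n-2}\,d\rho_t .
\]
So (a) follows from Taylor's formula with integral remainder.

For (c), define
\[
\psi(v)=\frac1v\int_0^v(v-u)|u|^{n-2}\chi(u)\,du,
\qquad\text{so that}\qquad(v\psi)''=|v|^{n-2}\chi .
\]
The function $\psi$ is smooth, vanishes near $0$, and has the form
$a_\pm+b_\pm/v$ near $\pm\infty$. Hence
$|\psi''(v)|\le C_{n,\chi}|v|^{n-2}$. By \eqref{eq:omega}, the function
$I(t)=\int g\psi''\,d\rho_t$ satisfies
$|I(t)|\le C_{n,\chi}\|g\|_\infty\|V\|_n^n$. By
Lemma~\ref{lem:transport},
\[
\int g'\chi\,d\mu=\frac n{(n-2)!}\int_0^1(1-t)^{n-1}I'(t)\,dt .
\]
Integration by parts gives (c).

\emph{Passage to the limit.} Suppose that the theorem holds for pairs
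$(H_j,V_j)$, with measures $\mu_j$ and the constants of Step~1. Suppose
also that these pairs converge to $(H,V)$ as in
Lemma~\ref{lem:fourier}(1), and that $\omega_{V_j}\le\omega_V$. Then
$\|V_j\|_n\le\|V\|_n$ by \eqref{eq:omega}, and the $\mu_j$ have bounded
masses. A subsequence converges vaguely on $\Omega$ to a measure $\mu$,
which inherits (b) and (c). By (b), the $\mu_j$-measure of
$\{|v|<\delta\}\cup\{|v|>1/\delta\}$ tends to $0$ with $\delta$,
uniformly in $j$. Since $f^{(n)}$ vanishes at infinity, the right side of
(a) converges along the subsequence. The left side converges by
Lemma~\ref{lem:fourier}. So the theorem holds for $(H,V)$. We apply this
three times.

\emph{Step 2: $H$ and $V$ are bounded.} Take $\tau$-finite projections
$Q_j\uparrow1$, and put $H_j=Q_jHQ_j$, $V_j=Q_jVQ_j$. Step~1 applies in
the algebra $Q_jMQ_j$. For $v>0$, the projection
$E=1_{(v,\infty)}(V_j)$ satisfies $E\le Q_j$, so
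\[
\omega_{V_j}(v)=\tau\bigl(E(V-v)E\bigr)\le\omega_V(v).
\]
The case $v<0$ is symmetric.

\emph{Step 3: $V$ is bounded.} Take $H_j=H1_{[-j,j]}(H)$ and $V_j=V$.

\emph{Step 4: the general case.} Take $H_j=H$ and $V_j=V1_{[-j,j]}(V)$.
\end{proof}

\section{Proof of Theorem \ref{thm:proj} and Corollary \ref{cor:D}}
\label{sec:proj}

\subsection*{Almost commuting projections}
The following construction is the one used in the Weyl--von
Neumann--Kuroda theorem \cite[Chapter X, \S2]{Kato}. What we need is that
the off-diagonal part of $H$ decays faster than the projection grows.

\begin{lemma}\label{lem:wvn}
Let $n\ge2$. There are $\tau$-finite projections $P_j\to1$ strongly and
self-adjoint $Y_j\in\cL^1$ such that $H-Y_j$ commutes with $P_j$ and
\[
\|Y_j\|_n+\|P_j\|_{2n}\|Y_j\|_{2n}\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wvn}]
Take $\tau$-finite projections $Q_j\uparrow1$ and fix $j$. Cut $[-j,j)$
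into $N$ equal half-open intervals with midpoints $c_l$, and let $E_l$ be
the corresponding spectral projections of $H$. Let $F_l\le E_l$ be the
range projection of $E_lQ_j$, and put $P=\sum_lF_l$. Then
$\tau(P)\le N\tau(Q_j)$. The block diagonal operator
\[
Z=(1-P)HP=\sum_l(E_l-F_l)(H-c_l)F_l
\]
has norm at most $j/N$. With $Y=Z+Z^*$, the operator $H-Y$ commutes with
$P$, and $\|Y\|_p\le2jN^{-1}(N\tau(Q_j))^{1/p}$. Hence
\[
\|Y\|_n+\|P\|_{2n}\|Y\|_{2n}\le4j\,\tau(Q_j)^{1/n}N^{1/n-1}.
\]
Choose $N$ so that this is less than $1/j$, and call the resulting
operators $P_j$ and $Y_j$. We have $(1-P_j)1_{[-j,j)}(H)Q_j=0$, while
$1_{[-j,j)}(H)Q_j\to1$ strongly. So $P_j\to1$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $P=P_j$ and $Y=Y_j$ be as in Lemma~\ref{lem:wvn}. We shall prove
that, for $f\in\cS$,
\begin{multline}\label{eq:key}
\bigl|\tau\bigl((1-P)\Delta_{n,f}(H,V)\bigr)\bigr|\\
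\le c\,\|f^{(n)}\|_\infty\|V\|_n^{n-1}
\bigl(\|(1-P)V\|_n+\|P\|_{2n}\|Y\|_{2n}+\|Y\|_n\bigr),
\end{multline}
with $c$ depending only on $n$. This suffices, since the last factor
tends to $0$ as $j\to\infty$. By Lemma~\ref{lem:fourier} we may assume
that $V$ is bounded. Put $H'=H-Y$ and
$D=\Delta_{n,f}(H,V)-\Delta_{n,f}(H',V)$. Then
\[
\tau\bigl((1-P)\Delta_{n,f}(H,V)\bigr)
=\tau\bigl((1-P)\Delta_{n,f}(H',V)\bigr)-\tau(PD)+\tau(D).
\]
The three terms on the right give the three terms of \eqref{eq:key}.

Since $P$ commutes with $H'$, formula \eqref{eq:rem} gives
\[
(1-P)\Delta_{n,f}(H',V)=T_f^{H',H'+V,H',\dots,H'}\bigl((1-P)V,V,\dots,V\bigr).
\]
The outer operators coincide because $n\ge2$, so \eqref{eq:E2} bounds the
first term.

Next, in \eqref{eq:rem2} replace $H$ by $H'$ and $K$ by $H'+V$, one
superscript at a time. By \eqref{eq:pert}, $D$ is a signed sum of $2n$
integrals of order $n$. Each has one argument $Y$ and $n-1$ arguments
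$V$. By \eqref{eq:E1},
\[
\|D\|_{2n/(2n-1)}\le c\,\|f^{(n)}\|_\infty\|Y\|_{2n}\|V\|_n^{n-1}.
\]
H\"older's inequality now bounds the second term.

Finally, consider
\[
R(t)=f(H+tV)-f(H'+tV)=T_f^{H'+tV,H+tV}(Y).
\]
Since $Y\in L^1$ and $V$ is bounded, \eqref{eq:pert} shows that $R$ is a
smooth $L^1$-valued function. Its Taylor remainder of order $n$ is $D$.
By \eqref{eq:BS}, $\tau(R(t))=\int_0^1\tau(Yf'(H'+sY+tV))\,ds$. Taking
Taylor remainders in $t$, we obtain
\[
\tau(D)=\int_0^1\tau\bigl(Y\Delta_{n,f'}(H'+sY,V)\bigr)\,ds .
\]
By \eqref{eq:rem2} and \eqref{eq:E1},
\[
\|\Delta_{n,f'}(H'+sY,V)\|_{n/(n-1)}\le c\,\|f^{(n)}\|_\infty\|V\|_n^{n-1}.
\]
This bounds the third term.
\end{proof}

\subsection*{The maximal class}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:C}.

Assume (ii). We claim that the inequality in (iii) holds for some $C$
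whenever $\|V\|_n$ is less than some $\delta>0$. Otherwise there are
pairs of matrices with $0<\|V_j\|_n^n\le2^{-j}$ and
$\|\Delta_{n,f}(H_j,V_j)\|_1\ge2^j\|V_j\|_n^n$. Take the direct sum of
$\lceil2^{-j}\|V_j\|_n^{-n}\rceil$ copies of the $j$-th pair, over all
$j$. The resulting perturbation is in $S^n$ and the remainder is not in
$S^1$, contrary to (ii).

The inequality for small $V$ is invariant under translations of $f$, so
it holds for every mollification $f_\eps$. Replacing $V$ by $tV$ and
letting $t\to0$, we get
\[
\Bigl\|\frac1{n!}\frac{d^n}{dt^n}f_\eps(H+tV)\Big|_{t=0}\Bigr\|_1
\le C\|V\|_n^n
\]
for all Hermitian matrices $H,V$. Taylor's formula gives (iii) for
$f_\eps$ with the same $C$. For fixed matrices the remainder depends
continuously on $f\in C^{n-1}$, so we may let $\eps\to0$.

Assume (iii). We extend the inequality through the approximations
$(H_j,V_j)$ of Steps 2 and 3 in Section~\ref{sec:measure}. For $W$ of
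finite rank, the functions $g_j(t)=\Tr(Wf(H_j+tV_j))$ converge boundedly
to $g(t)=\Tr(Wf(H+tV))$. By \eqref{eq:der}, \eqref{eq:E1} and the
approximation in Lemma~\ref{lem:weak}, $g_j^{(n-1)}$ has Lipschitz
constant at most $C_f\|W\|_{n+1}\|V\|_{n+1}^n$. Hence the derivatives of
order less than $n$ converge, and
\[
\bigl|\Tr\bigl(W\Delta_{n,f}(H,V)\bigr)\bigr|
=\lim_j\bigl|\Tr\bigl(W\Delta_{n,f}(H_j,V_j)\bigr)\bigr|
\le C\|W\|\,\|V\|_n^n .
\]
Thus $\|\Delta_{n,f}(H,V)\|_1\le C\|V\|_n^n$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}\label{sec:invariance}

The bound in the proof of Lemma~\ref{lem:wvn} does not tend to zero when
$n=1$. Instead we magnify the operators near a typical point of the real
line, where $\varphi$ is almost affine.

\subsection*{Tight families}
Let $\rk X$ denote the trace of the support projection of $|X|$. It is
subadditive, and does not increase when $X$ is multiplied by an element
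of $M$. We call a family $(X_\eps)_{\eps>0}$ in $L^1$ \emph{tight} if for
every $\delta>0$ there are $r<\infty$ and decompositions
\[
X_\eps=X_\eps'+X_\eps'',\qquad\rk X_\eps'\le r,\qquad
\limsup_{\eps\to0}\|X_\eps''\|_1\le\delta .
\]
Tightness is preserved by finite sums and by multiplication, on either
side, by bounded families in $M$. If $Q_\eps$ is the support of
$|X_\eps'|$, then $X_\eps=X_\eps Q_\eps+X_\eps''(1-Q_\eps)$. Thus
$\|X_\eps\|_1\le r\|X_\eps\|+\|X_\eps''\|_1$, and so
\begin{equation}\label{eq:tight}
(X_\eps)\text{ tight and }\|X_\eps\|\to0\quad\Longrightarrow\quad
\|X_\eps\|_1\to0 .
\end{equation}

\begin{lemma}\label{lem:tight}
Let $V\in L^1$ and $K=H+V$. For almost every $\lambda$, the family
\[
g\Bigl(\frac{K-\lambda}\eps\Bigr)-g\Bigl(\frac{H-\lambda}\eps\Bigr),
\qquad\eps>0,
\]
is tight for every $g\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
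Put $V_0=V$ and $V_j=V1_{[-1/j,1/j]}(V)$ for $j\ge1$. Then
$\rk(V-V_j)<\infty$. The finite positive measures
\[
m_j(B)=\tau\bigl(|V_j|\,(1_B(H)+1_B(K))\bigr),\qquad B\subset\R,
\]
decrease in $j$, and their masses tend to $0$. Hence the densities $m_j'$
of their absolutely continuous parts decrease to $0$ a.e. By Fatou's
theorem on Poisson integrals, for almost every $\lambda$ we have
\[
\lim_{\eps\to0}\int\frac{\eps\,dm_j(x)}{(x-\lambda)^2+\eps^2}
=\pi m_j'(\lambda)<\infty\ \text{ for all }j,\qquad m_j'(\lambda)\to0 .
\]
Fix such a point $\lambda$, and let $z=\lambda+i\eps$. The unitaries
$U_\eps=(K-\bar z)(K-z)^{-1}$ and $U_\eps'=(H-\bar z)(H-z)^{-1}$ satisfy
\[
U_\eps-U_\eps'=-2i\eps\,(K-z)^{-1}V(H-z)^{-1}.
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
2\eps\,\|(K-z)^{-1}V_j(H-z)^{-1}\|_1
&\le2\eps\,\bigl\|(K-z)^{-1}|V_j|^{1/2}\bigr\|_2
\bigl\||V_j|^{1/2}(H-z)^{-1}\bigr\|_2\\
&\le\int\frac{\eps\,dm_j(x)}{(x-\lambda)^2+\eps^2}.
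\end{align*}
So $U_\eps-U_\eps'$ is tight, and it is bounded in $L^1$ as $\eps\to0$.

Write $g(x)=\sum_{k\in\mathbb Z}a_k\bigl(\frac{x+i}{x-i}\bigr)^k$. The
$a_k$ are the Fourier coefficients of a smooth function on the circle, so
$\sum|ka_k|<\infty$. The family in the lemma is
$\sum_ka_k(U_\eps^k-U_\eps'^k)$. By telescoping, each
$U_\eps^k-U_\eps'^k$ is tight and has $L^1$-norm at most
$|k|\,\|U_\eps-U_\eps'\|_1$. The series therefore converges in $L^1$
uniformly for small $\eps$, and its sum is tight.
\end{proof}

\subsection*{The local comparison}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Put $K=H+V$, $\eta=\eta_{1,H,V}$ and
$\tilde\eta=\eta_{1,\varphi(H),\tilde V}$. As $\varphi$ is bi-Lipschitz,
almost every $\lambda$ has the following properties:
\begin{itemize}
\item $a=\varphi'(\lambda)$ exists;
\item $\lambda$ is a Lebesgue point of $\eta$, and $\varphi(\lambda)$ is
one of $\tilde\eta$;
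\item the conclusion of Lemma~\ref{lem:tight} holds for $(H,K)$ at
$\lambda$ and for $(\varphi(H),\varphi(K))$ at $\varphi(\lambda)$.
\end{itemize}
Fix such a point and put
\[
\alpha_\eps(x)=\frac{x-\lambda}\eps,\qquad
\tilde\alpha_\eps(x)=\frac{\varphi(x)-\varphi(\lambda)}{a\eps}.
\]
For $x\ne\lambda$, the ratio $\tilde\alpha_\eps/\alpha_\eps$ lies in
$[\frac13,3]$. Let $\phi$ be smooth, equal to $0$ on $(-\infty,-1]$ and
to $1$ on $[1,\infty)$. Define
\[
r_\eps=\phi\circ\tilde\alpha_\eps-\phi\circ\alpha_\eps,\qquad
R_\eps=r_\eps(K)-r_\eps(H).
\]
Lemma~\ref{lem:fourier}(2), applied to both pairs, gives
\begin{align*}
\tau(R_\eps)&=\int\frac1{a\eps}\,
\phi'\Bigl(\frac{y-\varphi(\lambda)}{a\eps}\Bigr)\tilde\eta(y)\,dy
-\int\frac1\eps\,\phi'\Bigl(\frac{x-\lambda}\eps\Bigr)\eta(x)\,dx\\
&\longrightarrow\tilde\eta(\varphi(\lambda))-\eta(\lambda)
\qquad\text{as }\eps\to0 .
\end{align*}
It remains to show that $\|R_\eps\|_1\to0$.

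The function $r_\eps$ vanishes where $|\alpha_\eps|\ge3$. On the
remaining interval, $\tilde\alpha_\eps-\alpha_\eps\to0$ uniformly,
because $\varphi$ is differentiable at $\lambda$. Hence
$\|R_\eps\|\le2\|r_\eps\|_\infty\to0$.

Choose $q\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$, and
$\phi_1\in C_c^\infty(\R)$ equal to $\phi$ on $[-12,12]$. Then
$r_\eps=(q\circ\alpha_\eps)(\phi_1\circ\tilde\alpha_\eps)
-(q\phi_1)\circ\alpha_\eps$. Writing $[h]=h(K)-h(H)$, we obtain
\[
R_\eps=[q\circ\alpha_\eps]\;\phi_1(\tilde\alpha_\eps(K))
+q(\alpha_\eps(H))\,[\phi_1\circ\tilde\alpha_\eps]
-[(q\phi_1)\circ\alpha_\eps].
\]
The three bracketed families are tight by the choice of $\lambda$. So
$(R_\eps)$ is tight, and \eqref{eq:tight} completes the proof.
\end{proof}

\end{document}
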